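# Orientation orders of equivariant vector bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharya and Zou proved a Thom isomorphism theorem for homogeneous equivariant bundles. They showed that twice such a bundle is orientable for constant integer and for Burnside coefficients, and left open the case of other Tambara functors. We show that their two-fold theorem fails in general, already for $C_9$, and we prove a replacement. For every Green functor, a count of fixed-point dimensions decides whether some multiple of a bundle has a Thom class in the corresponding degree. An explicit multiple $N(G)$ then always works, and for every finite group it is optimal up to a factor of at most two. For Tambara functors we find the exact exponent of the first Stiefel–Whitney class.

## 1. Introduction

Throughout, $G$ is a finite group, base spaces are $G$-CW complexes, and Green functors are commutative. We write $n\xi$ for the $n$-fold sum of a real $G$-vector bundle $\xi$ over $B$, and $A$ for the Burnside functor.

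Let $R$ be a commutative ring $G$-spectrum and $I$ an invertible $R$-module. The bundle $\xi$ is *$R$-homogeneous with coordinate $I$* if, for all $H\le G$ and $x\in B^H$, there is an $H$-equivariant module equivalence $R\wedge S^{\xi_x}\simeq I$. A *Thom class* is a map $\mathrm{Th}(\xi)\to I$ inducing such an equivalence on every fibre. If one exists for some $I$, then $\xi$ is *$R$-orientable*. When $I=R\wedge S^V$ we say "of dimension $V$". If $B^G\ne\emptyset$, the coordinate is unique up to equivalence and has this form.

### Known results

Bhattacharya and Zou [BZ, Theorem 1.4] relate orientations, Thom classes and Thom isomorphisms for $R$-homogeneous bundles, where $R$ is an $\mathbb E_\infty^G$-ring. For a Tambara functor $T$, their obstruction to an $\mathrm HT$-orientation is a class
$$w(\xi,I)\in H^1_G(B;T^\times).$$
For $T=\underline{\mathbb Z}$ and $T=A$, they show that $2\xi$ is orientable whenever $\xi$ is $\mathrm HT$-homogeneous. They raise the question for general $T$, and report that they know no counterexample [BZ, §3.2].

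Costenoble and Waner [CW] have a Thom isomorphism for every bundle, but in a theory graded on representations of the fundamental groupoid; see also [BLMPT]. Their $RO(G)$-graded theorem assumes that all fibres are restrictions of one representation.

Over a point, equivalences of representation spheres were studied by tom Dieck and Petrie [tD, tDP]. Balderrama [Ba] proved that a compact $G$-spectrum $X$ satisfies $\Sigma^{n\alpha}X\simeq X$ for some unspecified $n\geq 1$ if and only if $\dim\alpha^C=0$ for all cyclic $C$ with $\Phi^CX\neq0$.

### New results

Let $\lambda(m)$ be the exponent of $(\mathbb Z/m)^\times$, and $\mu(m)$ that of $(\mathbb Z/m)^\times/\{\pm1\}$. Put
$$N(G)=\operatorname{lcm}\bigl(2,\ \lambda(|D|) : D \text{ a subquotient of } G \text{ that embeds in } O(2)\bigr).$$
For example, $N(G)=2$ if the exponent of $G$ divides $12$.

For a Mackey functor $M$, let $\Phi^KM$ be $M(K)$ modulo transfers from proper subgroups. Put $\operatorname{supp}M=\{K:\Phi^KM\ne0\}$.

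**Theorem A.** *Let $T$ be a Green functor, $\xi$ a bundle over any $B$, $V\in RO(G)$ and $N=N(G)$. The following are equivalent.*

*(a) $\dim\xi_x^K=\dim V^K$ for all $K\in\operatorname{supp}T$ and $x\in B^K$.*

*(b) For some $n\ge1$, $n\xi$ is $\mathrm HT$-homogeneous of dimension $nV$.*

*(c) $N\xi$ has an $\mathrm HT$-Thom class of dimension $NV$.*

*In that case $\mathrm HT\wedge \mathrm{Th}(N\xi)\simeq B_+\wedge S^{NV}\wedge \mathrm HT$.*

Theorem A assumes neither norms nor homogeneity. With norms there is a second bound, valid for every coordinate.

**Theorem B.** *If $T$ is a Tambara functor and $\xi$ is $\mathrm HT$-homogeneous with coordinate $I$, then $\operatorname{lcm}(2,|G|)\cdot w(\xi,I)=0$. Hence $\operatorname{lcm}(2,|G|)\,\xi$ is orientable. For every $G$, no smaller positive integer annihilates all the classes $w(\xi,I)$.*

Consider all $\mathrm HT$-homogeneous bundles $\xi$ over bases with a $G$-fixed point. Let $o_{\rm Gr}(G)$ be the least $n\geq1$ such that $n\xi$ is always orientable, as $T$ ranges over Green functors. Define $o_{\rm Tam}(G)$ likewise for Tambara functors.

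**Theorem C.** *Put $\mu(G)=\operatorname{lcm}_{g\in G}\mu(|g|)$.*

*(i) $\operatorname{lcm}(2,\mu(G))\mid o_{\rm Gr}(G)\mid N(G)\mid 2\mu(G)$.*

*(ii) The number $o_{\rm Tam}(G)$ divides $\gcd(N(G),\operatorname{lcm}(2,|G|))$. It is even, and is divisible by $\gcd(\mu(|g|),|C_G(g)|)$ for each $g$ of prime-power order. For nilpotent $G$, these bounds differ by a factor of at most $2$.*

*(iii) If $G$ is cyclic, or nilpotent of odd order, then*
$$o_{\rm Tam}(G)=\operatorname{lcm}\bigl(2,\gcd(|G|,\lambda(\exp G))\bigr).$$

Thus $o_{\rm Tam}(C_9)=6$, which answers the question of [BZ] negatively. By (ii), $o_{\rm Tam}(G)=2$ for all groups of order less than $9$.

Finally, in the setting of [BZ, Theorem 1.4] we obtain a numerical criterion.

**Theorem D.** *Let $R$ be a bounded below $\mathbb E_\infty^G$-ring, and let $B$ be finite-dimensional. The following are equivalent.*

*(a) $\dim\xi_x^K$ is constant on $B^K$ whenever $\Phi^KR\neq0$.*

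*(b) Some positive multiple of $\xi$ is $R$-homogeneous.*

*(c) Some positive multiple of $\xi$ is $R$-orientable.*

We do not resolve the remaining factors of $2$ in Theorem C, nor determine $o_{\rm Tam}$ for all non-nilpotent groups.

## 2. Preliminaries

**Ghost coordinates.** Write $W_HK=N_H(K)/K$. For $m\in M(H)$ and $K\le H$, let $m_K\in\Phi^KM$ be the class of the restriction of $m$. For $M=A$ these are the marks. The double coset formula gives
$$(\operatorname{tr}_L^Hm)_K=\sum_{hL\in(H/L)^K}(hm)_K.\tag{1}$$

A $G$-spectrum $E$ is connective, or zero, exactly when all its geometric fixed point spectra are. If it is connective, then $\pi_0\Phi^KE=\Phi^K\underline\pi_0E$.

For a virtual complex $H$-representation $\gamma=W-V$, put $\pi^H_\gamma E=[S^W,S^V\wedge E]^H$. There are no sign ambiguities, because complex representations have connected automorphism groups. We regard an even multiple of a real representation or bundle as complex, via $2W=W\otimes\mathbb C$.

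Suppose $\dim\gamma^K=0$ for all $K\le H$ in $\operatorname{supp}T$. Then $S^{-\gamma}\wedge \mathrm HT$ is connective, and complex orientations give Weyl-equivariant identifications
$$\Phi^K\underline\pi_\gamma \mathrm HT=\Phi^KT.$$
An element $u\in\pi_\gamma^H\mathrm HT$ therefore has coordinates $u_K\in\Phi^KT$. They are multiplicative, and $u$ is invertible exactly when they are all units. For a stable map of spheres, they are its degrees on fixed sets.

**Thom classes.** A Thom class and the Thom diagonal give a map $R\wedge\mathrm{Th}(\xi)\to B_+\wedge I$. It is an equivalence by induction over cells.

Let $\xi$ be $\mathrm HT$-homogeneous with coordinate $I$. The space of maps $\mathrm{Th}(\xi)\to I$ is the homotopy limit, over orbits $x:G/H\to B$, of the spaces $\mathrm{Map}^H(S^{\xi_x},I)\simeq T(H)$. These spaces are discrete. So a Thom class is just a family of invertible fibre classes compatible with restriction, conjugation and transport along paths in fixed sets.

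The invertible fibre classes form a $T^\times$-torsor, whose class is $w(\xi,I)$. It vanishes exactly when there is a Thom class with coordinate $I$, and
$$w(\xi\oplus\xi',I\otimes I')=w(\xi,I)+w(\xi',I').$$
If $B^G\ne\emptyset$, it follows that $n\xi$ is orientable exactly when $nw(\xi,I)=0$. Hence $o_{\rm Gr}$ and $o_{\rm Tam}$ are least common multiples of orders of such classes.

## 3. Maps of degree one

The use of power maps between Galois conjugate representations goes back to Atiyah–Tall [AT] and tom Dieck [tD].

**Lemma 3.1.** *Let $Q$ be a subquotient of $G$. Let $\beta\in RO(Q)$ satisfy $\dim\beta^K=0$ for all $K\le Q$. Then, for $N=N(G)$, some element of $\pi^Q_{N\beta}\mathbb S$ has degree $1$ on every fixed set.*

*Proof.* The classes $\beta$ with zero fixed dimensions that satisfy the conclusion form a group, since a map with all degrees $1$ is an equivalence. These groups are preserved by inflation. They are also preserved by induction: represent the stable map by a map of complex representation spheres and take its indexed smash power. Each degree of the result is a product of the original degrees.

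The operations $\psi^k$, for $k>0$ prime to $2|G|$, act by Galois conjugation. They permute the real irreducibles and commute with induction. By hypothesis and induction on order, the character of $\beta$ sums to zero over the generators of each cyclic subgroup. So its Galois average vanishes, and its multiplicities sum to zero on each Galois orbit of irreducibles. Thus $\beta$ is a sum of elements $(1-\psi^k)\gamma$ with $\gamma\in RO(Q)$.

Serre's induction theorem [Se] says that $RO(Q)$ is generated by representations induced from real representations of dimension at most $2$. The operations $\psi^k$ fix real lines. We may therefore assume that $Q=D\subset O(2)$ acts irreducibly on $U=\mathbb C$, and that $\beta=U-\psi^kU$.

After conjugation, $D$ is generated by $z\mapsto\zeta z$ and possibly $z\mapsto\bar z$. The representation $\psi^kU$ is obtained by replacing $\zeta$ by $\zeta^k$. So $z\mapsto z^k$ is a $D$-map $S^U\to S^{\psi^kU}$ of degree $k$.

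A nontrivial subgroup fixes only a line or the origin. Since $k$ is odd, the map is a homeomorphism on these fixed sets. Its $N$-th smash power thus has degree $k^N$ at the trivial subgroup and degree $1$ elsewhere. As $k^N\equiv1\pmod{|D|}$, we finish by adding the transfer of a nonequivariant map of degree $(1-k^N)/|D|$. ∎

## 4. Proof of Theorem A

We look for fibre classes all of whose ghost coordinates are $1$. There are two difficulties: ghost coordinates need not determine an element, and $\operatorname{supp}T$ need not be closed under subgroups. We first replace $T$ by a better Green functor.

**Lemma 4.1.** *There is a map of Green functors $U\to T$ such that $\operatorname{supp}U\subset\operatorname{supp}T$ and the Tate groups $\widehat H^{-1}(Q;\Phi^KU)$ vanish for all $K$ and all $Q\le W_GK$.*

*Proof.* Consider the projection of finite $G$-sets
$$\pi:X=\coprod_{H\notin\operatorname{supp}T}\ \coprod_{L<H}G/L\longrightarrow Y=\coprod_{H\notin\operatorname{supp}T}G/H.$$
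By the definition of support, some $x\in T(X)$ has $\operatorname{tr}_\pi x=1$. Let $U$ be the Green functor with one generator $x\in U(X)$ and this one relation. It maps to $T$, and its support lies in $\operatorname{supp}T$.

The functor $\Phi^K$, from Green functors to commutative rings, has a right adjoint. It sends a ring $\Gamma$ to the Green functor $Z\mapsto\mathrm{Map}(Z^K,\Gamma)$, whose transfers are sums over fibres. Consequently
$$\Phi^KU=\mathbb Z[x_a:a\in X^K]/(\sigma_y-1:y\in Y^K),\qquad \sigma_y=\sum_{a\in X^K,\ \pi a=y}x_a .$$
The Weyl group permutes the variables.

Grade the polynomial ring by $\mathbb Z^{Y^K}$, and put $\sigma=\prod_y\sigma_y$. The substitution $x_a\mapsto x_a/\sigma_{\pi a}$ identifies $\Phi^KU$ with the degree-zero part of $\mathbb Z[x_a][\sigma^{-1}]$. This is the colimit, along multiplication by $\sigma$, of the groups of polynomials of multidegree $(j,\dots,j)$. Each of these is a permutation module, so its $\widehat H^{-1}$ vanishes by Shapiro's lemma. Tate cohomology commutes with filtered colimits. ∎

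**Lemma 4.2.** *Let $M$ be a $Q$-Mackey functor with $\widehat H^{-1}(W_QL;\Phi^LM)=0$ for all $L$. Let $\mathcal F$ be a family of subgroups, possibly empty. If $m\in M(Q)$ has $m_L=0$ for all $L\notin\mathcal F$, then $m$ is a sum of transfers from $\mathcal F$.*

*Proof.* Suppose $m$ is a sum of transfers from a family $\mathcal F'\supsetneq\mathcal F$. Choose $L$ maximal in $\mathcal F'\setminus\mathcal F$. Write $m=\operatorname{tr}_L^Qy+m'$, where $m'$ involves only members of $\mathcal F'$ not conjugate to $L$. By (1),
$$0=m_L=\sum_{g\in W_QL}g\,y_L.$$
By hypothesis, $y$ is then a sum of proper transfers and of elements $(g-1)z$. The latter are killed by $\operatorname{tr}_L^Q$. So the conjugates of $L$ can be removed from $\mathcal F'$. Repeat. ∎

**Lemma 4.3.** *Let $J\le W_GK$ and $\Gamma=\Phi^KU$. Then $1=\sum_i\operatorname{tr}_{Q_i}^Jy_i$ with $y_i\in\Gamma^{Q_i}$, where every subgroup $L/K$ of every $Q_i$ has $L\in\operatorname{supp}U$.*

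*Proof.* Call $Q=L/K\le J$ *bad* if $L\notin\operatorname{supp}U$. In that case $1\in U(L)$ is a sum of proper transfers. By (1), there are a finite $Q$-set $Z$ without fixed points and an equivariant function $y:Z\to\Gamma$ with sum $1$.

The $J$-set $\mathrm{Map}_Q(J,Z)$ has no $Q$-fixed points. It carries the $J$-equivariant function
$$\varphi\longmapsto\prod_{Qg\in Q\backslash J}g^{-1}y(\varphi(g)),$$
whose sum is again $1$. Take the product of these sets and functions over all bad $Q$. No isotropy group of the product contains a bad subgroup. Summing orbit by orbit gives the result. ∎

**Proposition 4.4.** *Let $H\le G$, and let $\beta\in RO(H)$ have $\dim\beta^K=0$ for all $K\le H$ in $\operatorname{supp}U$. There is a unique $u\in\pi^H_{N\beta}\mathrm HU$ with $u_K=1$ for all $K\le H$.*

*Proof.* Uniqueness follows from Lemmas 4.1 and 4.2 with $\mathcal F=\emptyset$.

For existence, start with $u=0$ and treat conjugacy classes of subgroups in order of decreasing size. Suppose $u_L=1$ for all $L$ with $K<L\le H$. Put $J=W_HK$ and $\Gamma=\Phi^KU$. It suffices to prove
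$$u_K-1\in\operatorname{tr}_1^J\Gamma.\tag{2}$$
Indeed, by (1) we can then make $u_K=1$ by subtracting a transfer from $K$. This changes coordinates only at subgroups subconjugate to $K$.

Let $Q=P/K$ be one of the groups $Q_i$ of Lemma 4.3. All fixed dimensions of $\beta^K\in RO(Q)$ vanish. Lemma 3.1 gives $c\in\pi^Q_{N\beta^K}\mathbb S$ with all degrees $1$.

Restrict $S^{-N\beta}\wedge \mathrm HU$ to $P$ and take geometric $K$-fixed points, obtaining a connective genuine $Q$-spectrum $E$. Both $u$ and $c$ define elements of $\pi_0^QE$, and their coordinates agree at every nontrivial subgroup of $Q$. Since $\Phi^{L/K}\underline\pi_0E=\Phi^LU$, Lemma 4.2 shows that their difference is a transfer from the trivial subgroup.

Hence $u_K-1=\operatorname{tr}_1^{Q_i}r_i$ for some $r_i\in\Gamma$. The element $u_K-1$ is $J$-invariant, so
$$u_K-1=\sum_i\operatorname{tr}_{Q_i}^J\bigl(y_i(u_K-1)\bigr)=\operatorname{tr}_1^J\sum_iy_ir_i .$$
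This is (2). ∎

*Proof of Theorem A.* Clearly (c) implies (b). For (b)⇒(a), take geometric $K$-fixed points of $\mathrm HT\wedge S^{n\xi_x}\simeq \mathrm HT\wedge S^{nV}$ and compare the degrees of the lowest nonzero homotopy groups.

Assume (a). For $x\in B^H$, apply Proposition 4.4 to $\xi_x-V$. This gives an invertible class $u_x$, so $N\xi$ is $\mathrm HU$-homogeneous. Conjugation and path transport in $N\xi$ are complex linear. Like restriction, they therefore preserve the property of having all coordinates $1$. By uniqueness the $u_x$ are compatible, and so they form a Thom class. Push it forward along $U\to T$. ∎

## 5. Proof of Theorem B

Norms make $T^\times$ a Mackey functor, and $A^\times\to T^\times$ is a map of Mackey functors. Thus $K\mapsto H^1_K(B;T^\times)$ is a Mackey functor, which we write additively. An element of $A(K)$ acts on this cohomology through its action on the coefficients. Let $w=w(\xi,I)$, and let $w|_K$ be its restriction to $K$.

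Let $\varepsilon_K\in A(K)$ have mark $|K|$ at $K$ and $0$ elsewhere. It exists because $A(K)$ contains $|K|$ times its ring of ghost vectors. Comparing marks gives $|G|=\sum_{K\le G}\operatorname{tr}_K^G\varepsilon_K$. Therefore
$$|G|\,w=\sum_{K\le G}\operatorname{tr}_K^G(\varepsilon_K\cdot w|_K).\tag{3}$$

**Step 1: $\varepsilon_K\cdot w|_K=0$ if $|K|>2$.** On the coefficient system, $\varepsilon_K$ acts as zero at proper subgroups. It therefore factors through systems concentrated at $K/K$, and on cohomology it factors as
$$H^1_K(B;T^\times)\to H^1(B^K;T(K)^\times)\to H^1(B^K;\varepsilon_K\cdot T(K)^\times)\to H^1_K(B;T^\times).$$
The first map sends $w|_K$ to the monodromy of the torsor on $B^K$. This monodromy comes from linear $K$-automorphisms of fibres. Up to homotopy, these are generated by $-1$ on irreducible summands $W$. Such a generator defines the unit $d_W\in A(K)^\times$ with marks $(-1)^{\dim W^L}$.

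By the double coset formula for norms, $a\cdot d_W=d_{a\otimes W}$ for $a\in A(K)$. The virtual representation $\varepsilon_K\otimes W$ restricts to zero on proper subgroups, and
$$\dim(\varepsilon_K\otimes W)^K=\sum_{\langle g\rangle=K}\chi_W(g).$$
Pairing $g$ with $g^{-1}\ne g$ shows that this integer is twice an algebraic integer, hence even. So $\varepsilon_K\cdot d_W=1$, and the second map kills the monodromy.

**Step 2: $2w|_K=0$ if $|K|\le2$.** If $B^K\neq\emptyset$, this follows from Theorem A, since $N(K)=2$. Otherwise we may assume that $|K|=2$, that $B$ is nonempty and $K$-free, and that $T(1)\ne0$. Then $\xi$ has constant rank $r$, and $K$-equivariantly
$$w(\xi,I)=w(\xi,\Sigma^r\mathrm HT)+w(0,\Sigma^{-r}I).$$
Theorem A shows that $2$ kills the first term. The second is pulled back from $H^1_K(EK;T^\times)=H^1(K;T(1)^\times)$, which $2$ also kills.

**Step 3: conclusion.** For $|K|=2$ we have $\varepsilon_K=2-[K/1]$. If $G$ has $i$ involutions, (3) becomes
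$$|G|\,w=(1-i)\operatorname{tr}_1^G(w|_1).$$
By Step 2, $2|G|w=0$. If $|G|$ is even, then $i$ is odd, so $|G|w=0$.

**Optimality.** The Möbius bundle with trivial action and $T=\underline{\mathbb Z}$ gives a class of order $2$. It remains to find a class of order $|G|$.

Choose a Galois extension of fields $F/F^G$ with group $G$. Let $J\subset\mathbb ZG$ be the augmentation ideal, and let $\Gamma=F[J]$ be its group algebra. Then $\Gamma^\times=F^\times\times J$ and $H^1(G;J)\cong\mathbb Z/|G|$. So some $z\in H^1(G;\Gamma^\times)$ has order $|G|$.

By Galois descent, there is an invertible $\Gamma^G$-module $L$ such that $\Gamma\otimes_{\Gamma^G} L$ is $\Gamma$ with its action twisted by $z$. Let $T(H)=\Gamma^H$ be the fixed-point Tambara functor, and put $I=\mathrm HT\otimes_{\Gamma^G}L$. The zero bundle over $EG$ is homogeneous with coordinate $I$, and its torsor has class $\pm z$. ∎

This example also shows that $w(\xi,I)$ can depend on $I$ when $B^G=\emptyset$. The examples in the next section have fixed points, so no change of coordinate can make them orientable.

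## 6. Lower bounds and the proof of Theorem C

### 6.1. The data

In each of four cases we choose:

- subgroups $E\le H\le G$;
- a virtual complex $H$-representation $\beta$ with zero fixed dimensions and $\beta|_E=0$;
- a map $f\in\pi_\beta^H\mathbb S$.

Write $\delta(K)=\deg f^K$. Below, $k$ is a positive integer prime to $|G|$.

**Cases 1 and 2.** The group $H$ is cyclic of order $m>2$, with faithful character $\chi$, and $E=1$. In Case 2, $m$ is a prime power. Choose $k$ of order $\mu(m)$ in $(\mathbb Z/m)^\times/\{\pm1\}$. Put $\beta=\chi-\chi^k$ and $f(z)=z^k$. Then $\delta(1)=k$, and $\delta(K)=1$ for $K\neq1$.

**Cases 3 and 4.** Here $H=C\times P$ and $E=C$. The group $C$ has odd prime order $p$ and faithful character $\chi$, and $P$ is a $q$-group for a prime $q\ne p$. Choose $k$ to be a primitive root modulo $p$ with $k\equiv1\pmod{|P|}$. Choose $k'>0$ with $kk'\equiv1\pmod{|G|}$. Put $\beta=(\chi-\chi^k)\otimes x$, where $x=x_+-x_-$ is as follows.

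- In Case 3, $x_+$ is trivial of dimension $|P|$, and $x_-=\mathbb C[P]$.
- In Case 4, $P$ is a cyclic $2$-group of order at least $4$, $x_+=1$, and $x_-$ is a faithful character.

Let $f$ be the smash product of the coordinatewise $k$-th power $\chi x_+\to\chi^kx_+$ and the coordinatewise $k'$-th power $\chi^kx_-\to\chi x_-$. For $K\le P$,
$$\delta(K)=k^{\dim_{\mathbb C} x_+^K}\,k'^{\,\dim_{\mathbb C} x_-^K},\qquad\delta(CK)=1 .$$

In all cases $H$ is nilpotent, and $\delta(K)$ is prime to $|G|$ and depends only on $|K|$.

### 6.2. The coefficients

Let $\Lambda$ be $\mathbb Z$ with all integers prime to $|G|$ inverted. We specify an $H$-Green functor $T'$, conjugation-invariant subrings $R_K\subset\Phi^KT'$, and a unit $\tau\in T'(H)$. We then set
$$T(L)=\{z\in T'(L): z_K\in R_K\text{ for all }K\le L\}.$$
By (1), this is a Green functor.

In Case 1, take $T'=\Lambda\otimes A$, $\tau=1$, $R_1=\Lambda$, and $R_K=\mathbb Z$ for $K\ne1$.

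In Cases 2–4 we use Nakaoka's Tambarization of the additive Mackey functor $A$ [N1]. This Tambara functor has elements $t^a$ at level $K$, for $a\in A(K)$, with
$$t^{a+b}=t^at^b,\qquad\operatorname{res}t^a=t^{\operatorname{res}a},\qquad\operatorname{norm}t^a=t^{\operatorname{tr}a}.$$
At level $L$ it is free abelian on the elements $\operatorname{tr}_K^Lt^a$, indexed by $L$-conjugacy classes of pairs $(K,a)$.

Let $T'$ be its tensor product with $\Lambda$. Equivalently, invert the Burnside elements whose marks are prime to $|G|$. These are closed under products, restrictions, conjugations and norms, so $T'$ is a Tambara functor [N2, Proposition 4.3]. The ring $\Phi^KT'$ is the group ring $\Lambda[A(K)]$. Setting $t^a=1$ gives a map $T'\to\Lambda\otimes A$.

Define homomorphisms $\delta_K:A(K)\to\Lambda^\times$ by $\delta_K([K/L])=\delta(L)$. Put
$$R_K=\bigoplus_{a\in A(K)}\mathbb Z\cdot\delta_K(a)t^a,\qquad\tau=t^{[H/H]}.$$
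Then $R_K$ is a Laurent polynomial ring over $\mathbb Z$. Its units are the elements $\pm\delta_K(a)t^a$.

In these three cases $T$ is a Tambara functor. Indeed, by Tambara reciprocity the norm induces ring maps $\Phi^KT'\to\Phi^LT'$ for $K\le L$. They send $\delta_K(a)t^a$ to $\delta_L(\operatorname{tr}a)t^{\operatorname{tr}a}$, and hence send $R_K$ into $R_L$. By the multiplicative double coset formula, each coordinate of a norm of $z$ is a product of images of conjugates of coordinates of $z$ under these maps. So $T$ is closed under norms.

In all four cases,
$$\delta(K)\,\tau_K\in R_K^\times\quad\text{for all }K\le H.\tag{4}$$

**Lemma 6.1.** *Let $L\le H$, and let $\gamma$ be a virtual complex $L$-representation with zero fixed dimensions. If some $h\in\pi^L_\gamma\mathbb S$ has degree $\delta(K)$ at each $K\le L$, then $\pi_\gamma^L\mathrm HT$ contains an invertible element.*

*Proof.* We first find $f_i\in\pi^L_\gamma\mathbb S$ and $g_i\in\pi^L_{-\gamma}\mathbb S$ with $\sum f_ig_i=1$; compare [tDP]. The map $h$ is invertible over $\Lambda$, so some product $hg$ is an integer prime to $|G|$.

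For each $K\le L$, the map $\pi_\gamma^K\mathbb S\to\Phi^K\underline\pi_\gamma\mathbb S=\mathbb Z$ is onto. The transfer to $L$ of a preimage of $1$ has degree $|W_LK|$ at $K$, and degree zero at subgroups not subconjugate to $K$. By triangularity, $\pi^L_\gamma\mathbb S$ contains an element all of whose degrees equal one power of $|G|$. The same holds for $-\gamma$, and the product of these two elements is a power of $|G|$. Bézout's identity now gives the $f_i$ and $g_i$.

By (4), the elements $g_ih\tau$ and $f_ih^{-1}\tau^{-1}$ of $T'(L)$ lie in $T(L)$. Put
$$u=\sum f_i\cdot(g_ih\tau)\in\pi^L_\gamma \mathrm HT,\qquad v=\sum g_i\cdot(f_ih^{-1}\tau^{-1})\in\pi^L_{-\gamma}\mathrm HT.$$
Their images over $T'$ are $h\tau$ and its inverse. Since $T(L)\subset T'(L)$, we get $uv=1$. ∎

### 6.3. The bundle

Choose a complex $G$-representation $V$ such that $W=V|_H+\beta$ is an actual representation. Let $B$ be the graph with vertex set $G/G\sqcup G/H$ and edges $G/E\times[0,1]$, attached by the projections. Let $\xi$ be $V$ over $G/G$ and $G\times_HW$ over $G/H$, glued by a complex $E$-isomorphism $W\cong V$.

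For $G=H=C_9$, one can take a complex line bundle with fibres $\chi$ and $\chi^2$ at two fixed points joined by nine edges.

Let $T^\uparrow(Z)=T(\operatorname{res}^G_HZ)$ be the coinduced $G$-Green functor. It is a Tambara functor in Cases 2–4. There is a decomposition, compatible with products,
$$\pi^H_\beta \mathrm HT^\uparrow=\prod_{HgH}\pi_{g\beta}^{H\cap gHg^{-1}}\mathrm HT.$$
Since $\delta$ depends only on orders, Lemma 6.1 applies to the conjugate of $f$ in each factor. So $\xi$ is $\mathrm HT^\uparrow$-homogeneous of dimension $V$.

**Proposition 6.2.** *If $n\xi$ is $\mathrm HT^\uparrow$-orientable, then in Cases 1–4 respectively, $n$ is divisible by*
$$\mu(m),\qquad\gcd(m,\mu(m)),\qquad\gcd\bigl(|P|,\tfrac{p-1}2\bigr),\qquad\gcd(|P|,p-1).$$

We need one elementary fact.

**Lemma 6.3.** *Let $H\le G$ be cyclic of order $m>2$. If $c\in\Lambda\otimes A(H)$ has $c_K=\pm1$ for all $K\ne1$, then $c_1\equiv\pm1\pmod m$.*

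*Proof.* The element $-1$ has marks $\pm1$, as does $1-[H/H^2]$ when $m$ is even. Multiplying by these if necessary, arrange that $c_K=1$ for $[H:K]\le2$. If the marks of $c-1$ vanish strictly above $K$, then its mark at $K$ is divisible by $[H:K]$. Descending induction gives $c_K=1$ for all $K\ne1$, and then $c_1\equiv1\pmod m$. ∎

*Proof of Proposition 6.2.* The fixed vertex forces a Thom class of $n\xi$ to have dimension $nV$. Restrict the class to $H$ and apply the counit $\operatorname{res}_HT^\uparrow\to T$. Divide its value at the vertex $1H$ by its value at the fixed vertex. This gives an invertible $u\in\pi^H_{n\beta}\mathrm HT$. Compatibility along the edge $1E$ gives $u_E=1$.

Map $u$ to $\pi^H_{n\beta}\mathrm HT'$, where its coordinates lie in $R_K^\times$. Put $z=uf^{-n}\in T'(H)$.

**Case 1.** The marks of $z$ are $k^{-n}$ at $1$ and $\pm1$ elsewhere. Lemma 6.3 gives $\mu(m)\mid n$.

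**Reduction in Cases 2–4.** Write $u_K=s_K\delta_K(a_K)t^{a_K}$ with $s_K=\pm1$ and $a_K\in A(K)$. Then $z_K=c_Kt^{a_K}$, where the $c_K\in\Lambda^\times$ are the marks of the image $c\in\Lambda\otimes A(H)$ of $z$.

Let $L\triangleleft K$ have prime index $\ell$. The restriction of $z$ to $K$ is $c_Kt^{a_K}$ plus proper transfers. By (1),
$$c_Lt^{a_L}=c_Kt^{\operatorname{res}a_K}+\sum_{g\in K/L}gy$$
for some $y\in\Lambda[A(L)]$. The monomial $t^{\operatorname{res}a_K}$ is $K$-invariant, so its coefficient in the last sum is divisible by $\ell$. As $c_K$ is a unit and $\ell$ is not, $a_L=\operatorname{res}a_K$.

Since $H$ is nilpotent, every subgroup is reached from $H$ by such steps. Hence $a_K=\operatorname{res}_Ka_H$ for all $K$. Put $b=a_H-n\in A(H)$. Using $u_E=1$, we obtain
$$c_K=s_K\,\delta_K(\operatorname{res}_Kb),\qquad b_E=-n,\tag{5}$$
where $b_E$ is the mark of $b$ at $E$.

**Case 2.** Let $j$ be the coefficient of $[H/1]$ in $b$. Any two nontrivial subgroups of $H$ meet nontrivially. So (5) gives $c_K=\pm k^{j[H:K]}$ for $K\ne1$, and $c_1=\pm k^{-n}$.

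The norm of $k$ from the trivial group is a unit of $\Lambda\otimes A(H)$ with marks $k^{[H:K]}$. Divide $c$ by its $j$-th power and apply Lemma 6.3. This gives $k^{n+jm}\equiv\pm1\pmod m$. Hence $\mu(m)\mid n+jm$, as required.

**Cases 3 and 4.** Let $b^C$ be the virtual permutation representation of $P$ on the $C$-fixed points of $b$. For $K\le P$ we claim that
$$\delta_K(\operatorname{res}_Kb)\big/\delta_{CK}(\operatorname{res}_{CK}b)\equiv k^{\dim_{\mathbb C}(x\otimes b^C)^K}\pmod p.$$
It suffices to check this on orbits. Let $L\le P$.

- For $H/L$, the left side is a $(p-1)$-st power, and there are no $C$-fixed points.
- For $H/CL$, the denominator is $1$. Modulo $p$, the numerator is the product of $k^{\dim_{\mathbb C} x^{K_y}}$ over representatives $y$ of the $K$-orbits in $P/L$. This is the right side.

Marks satisfy $c_K\equiv c_{CK}\pmod p$. With (5), this gives
$$k^{\dim_{\mathbb C}(x\otimes b^C)^K}\equiv s_Ks_{CK}\pmod p.\tag{6}$$

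In Case 3, take $K=P$. The exponent in (6) is $|P|\dim_{\mathbb C}(b^C)^P+n$. It must be divisible by $(p-1)/2$, as required.

In Case 4, let $Z\le P$ have order $2$. Points of a $P$-set not fixed by $Z$ lie in free orbits. So, modulo $|P|$,
$$c_1\equiv c_Z,\qquad c_C\equiv c_{CZ},\qquad b_{CZ}\equiv b_C=-n.$$
All values of $\delta$ are $1$ modulo $4$. Hence $s_1=s_Z$ and $s_C=s_{CZ}$. The exponent in (6) is $0$ for $K=1$ and $b_{CZ}$ for $K=Z$. Therefore $(p-1)\mid b_{CZ}$, and so $\gcd(|P|,p-1)\mid n$. ∎

### 6.4. Proof of Theorem C

Theorems A and B give the upper bounds on $o_{\rm Gr}$ and $o_{\rm Tam}$. The Möbius bundle shows that both numbers are even.

(i) Case 1 gives $\mu(G)\mid o_{\rm Gr}(G)$. A subquotient $D\subset O(2)$ is cyclic of order $m$ or dihedral of order $2m$, where $m$ is the order of an element of $G$. Let $k$ be prime to $|D|$. One of the numbers $k^{\mu(G)}\pm1$ is divisible by $m$, and in the dihedral case the other is even. So $k^{2\mu(G)}\equiv1\pmod{|D|}$. This proves $N(G)\mid2\mu(G)$.

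(ii) Let $|g|=p^r>2$. Then $\mu(p^r)$ equals $p^{r-1}(p-1)/2$ for odd $p$, and $2^{r-2}$ for $p=2$. Case 2 supplies the $p$-part of $\gcd(\mu(|g|),|C_G(g)|)$. For $q\neq p$, Case 3 supplies the $q$-part: take $C\le\langle g\rangle$, and let $P$ be a Sylow $q$-subgroup of $C_G(g)$.

Now let $G$ be nilpotent, so that its Sylow subgroups centralize one another. Write $n_q$ for the $q$-part of $n$. For an odd prime $q$ dividing $|G|$, both bounds have $q$-part
$$\max\Bigl((\exp G)_q/q,\ \max_{p\mid |G|}\min\bigl((p-1)_q,|G|_q\bigr)\Bigr).$$
At the prime $2$, with $p$ ranging over the odd primes dividing $|G|$, the lower bound is
$$\max\Bigl(2,\ (\exp G)_2/4,\ \max_p\min\bigl((p-1)_2/2,|G|_2\bigr)\Bigr).$$
Since $N(G)_2\le\max\bigl(2,(\exp G)_2/2,\max_p(p-1)_2\bigr)$, the $2$-part of the upper bound is at most twice this.

(iii) For these groups $N(G)=\operatorname{lcm}(2,\lambda(\exp G))$, so the stated value is the upper bound in (ii). Its odd part is attained, as just shown. If $4\nmid|G|$, its $2$-part is $2$, which is attained. If $G$ is cyclic and $4\mid|G|$, its $2$-part is
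$$\max\Bigl(2,\ |G|_2/4,\ \max_p\min\bigl((p-1)_2,|G|_2\bigr)\Bigr).$$
This is attained by the Möbius bundle and Cases 2 and 4. ∎

## 7. Proof of Theorem D

Clearly (c) implies (b). Taking geometric fixed points shows that (b) implies (a), since a nonzero bounded below spectrum is not equivalent to a nontrivial suspension of itself.

Assume (a). Norms give ring maps $\Phi^KR\to\Phi^HR$ for $K\le H$. So $\mathcal F=\{K:\Phi^KR\neq0\}$ is a family, which we may assume nonempty.

**Choice of $V$.** If $\langle g\rangle\in\mathcal F$ fixes a point $x\in B$, let $\phi(g)$ be the average of the character of $\xi_x$ over the generators of $\langle g\rangle$. This is determined by the fixed dimensions of subgroups of $\langle g\rangle$, so it is rational and independent of $x$. Put $\phi(g)=0$ for all other $g$.

By Artin induction, a positive multiple of $\phi$ is the character of a virtual permutation representation $V$. After replacing $\xi$ by the same multiple, $\dim\xi_x^K=\dim V^K$ for all $K\in\mathcal F$ and $x\in B^K$.

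**Reduction to a skeleton.** We use a compactness argument as in [MNN]. Geometric fixed points show that $R\wedge E\mathcal F_+\simeq R$. So the unit lifts to a map $e:\mathbb S\to R\wedge X_+$ for a finite subcomplex $X\subset E\mathcal F$. Let $X'$ be the $(\dim X+1)$-skeleton of $E\mathcal F$. For $K\in\mathcal F$, the inclusion $X^K\to X'^K$ is null-homotopic.

**A spherical Thom class.** By Theorem A, the pullback of $N\xi$ to $Y=B\times X'$ has an $\mathrm HA$-Thom class of dimension $NV$. By the Hurewicz theorem, its fibre classes come from stable equivalences of spheres. So the spherical fibration of $N(\xi-V)$ is classified by a map that lifts to the fibre $F$ of $\mathrm{bgl}_1\mathbb S\to\mathrm{bgl}_1\mathrm HA$.

We have $\pi_i^HF=\pi_{i-1}^H\mathbb S$ for $i\ge2$, and $\pi_i^HF=0$ otherwise. These groups are finite by the tom Dieck splitting. Since $Y$ is finite-dimensional, $[Y_+,F]^G$ has finite exponent. Hence for some $n\ge1$ there is a spherical Thom class
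$$t:X'_+\wedge\mathrm{Th}(n\xi)\to S^{nV}.$$

**Descent to $B$.** Consider the composite
$$\mathrm{Th}(n\xi)\xrightarrow{e\wedge1}R\wedge X_+\wedge\mathrm{Th}(n\xi)\longrightarrow R\wedge X'_+\wedge\mathrm{Th}(n\xi)\xrightarrow{1\wedge t}R\wedge S^{nV}.$$
Restrict it to the fibre at $x\in B^K$ and apply $\Phi^K$. If $K\notin\mathcal F$, then $\Phi^KR=0$ and there is nothing to check. If $K\in\mathcal F$, the inclusion $X^K\to X'^K$ is homotopic to a constant $y$. The result is then the unit of $\Phi^KR$ smashed with the equivalence $\Phi^Kt_{(x,y)}$. Geometric fixed points detect equivalences, so the composite is a Thom class. ∎
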